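\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linktocpage=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\xint}{\mathrm{int}}
\newcommand{\id}{\mathrm{id}}
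\newcommand{\actto}{\rightsquigarrow}
\newcommand{\intto}{\rightarrowtail}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Coc}{Cocone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{Free Algebras Through Cocones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We give a short proof of the theorem of Chu and Haugseng that
  describes operadic left Kan extensions and free algebras over
  cartesian patterns by colimits. The free algebra is obtained as an
  initial section of an $\infty$-category of cocones. The argument uses
  only general $\infty$-category theory: it needs no Day convolution,
  monoidal envelopes, monoidal localizations, or presentability.
\end{abstract}

\maketitle
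\tableofcontents

\section{Introduction}

Restriction of algebras along a map of $\infty$-operads has, under mild
hypotheses, a left adjoint whose values are explicit colimits. This is
a theorem of Lurie \cite[\S 3.1]{HA}, whose long proof has been
supplemented by Arakawa \cite{Arakawa}. The colimits are easy to write
down, and the difficulty lies in assembling them into a
homotopy-coherent algebra. Chu and Haugseng \cite{CH} generalized the
theorem to \emph{cartesian patterns}, a class of $\infty$-categories
that includes $\infty$-operads as well as $\Delta^{\op}$ and its
powers. For this they compare monoids with algebras, construct Day
convolution over a cartesian pattern, and present every presentably
monoidal $\infty$-category as a monoidal localization of a Day
convolution \cite[\S\S 5--7]{CH}.

The shortest earlier proof we know of is due to Blans and Linskens
\cite{BL}, and treats the case of $\infty$-operads. It uses monoidal
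envelopes and monoidal slices to reduce to the statement that the
colimit of a lax monoidal functor is an algebra with the expected
universal property. That statement \cite[Lemma 3.2]{BL} is in turn
deduced from known results on Day convolution, on monoidal
localization, and on the monoidality of the colimit functor. Other
treatments for (parametrized) $\infty$-operads appear in \cite{NS} and
\cite[\S 2.10]{Hoermann}. Day convolution over arbitrary algebraic
patterns is constructed in \cite{BLR}, where a theory of Kan extensions
based on it is announced.

The purpose of this paper is to prove the full theorem of Chu and
Haugseng without any of these constructions. Let $f \colon \cO \to \cP$
be a morphism of cartesian patterns and $A$ an $\cO$-algebra. There are
three steps:
\begin{enumerate}[(1)]
\item For an arbitrary functor $\cC \to \cP$, we give a criterion for
  initial objects of the fibres over elementary objects to assemble
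  into an initial product-preserving section (\S\ref{sec:initial}). It
  asks only that certain mapping spaces be contractible.
\item We define, by a single pullback, an $\infty$-category $\cC$ of
  cocones under $A$. Its product-preserving sections are the
  $\cP$-algebras $B$ equipped with a map $A \to f^{*}B$
  (\S\ref{sec:cocones}).
\item For this $\cC$ the criterion says that a tensor product of
  colimit cocones is a colimit cocone, which follows from cofinality
  when $f$ is extendable (\S\ref{sec:ext}).
\end{enumerate}
The saving comes from the fact that neither $\cC$ nor the auxiliary
$\infty$-category used in step (1) has to be monoidal, or even a
cocartesian fibration: we only need to know their mapping spaces. The
outcome is \cite[Theorem 1.1]{CH}:

\begin{thm}\label{thm:main}\
  \begin{enumerate}[(i)]
  \item Let $f \colon \cO \to \cP$ be an extendable morphism of
    cartesian patterns and let $\cV^{\otimes}$ be presentably
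    $\cP$-monoidal. Then
    $f^{*} \colon \Alg_{\cP}(\cV) \to \Alg_{\cO/\cP}(\cV)$ admits a
    left adjoint $f_{!}$, and at each elementary object $E$ of $\cP$ we
    have
    \[ (f_{!}A)(E) \simeq
      \colim_{(O,\, \phi \colon f(O) \actto E) \in \cO^{\act}_{/E}}
      \phi_{!}A(O). \]
  \item Let $\cO$ be an extendable cartesian pattern and let
    $\cV^{\otimes}$ be presentably $\cO$-monoidal. Then the restriction
    $U_{\cO} \colon \Alg_{\cO}(\cV) \to
    \Fun_{/\cO^{\el}}(\cO^{\el},\cV)$ is a monadic right adjoint. Its
    left adjoint $F_{\cO}$ is given at each elementary object $E$ by
    \[ (F_{\cO}\Phi)(E) \simeq
      \colim_{(\phi \colon O \actto E) \in \Act_{\cO}(E)}
      \phi_{!}(\Phi(O_{1}),\dots,\Phi(O_{n})). \]
  \end{enumerate}
\end{thm}

The two parts are special cases of Corollaries~\ref{cor:lan} and
\ref{cor:free}, which only require $\cV^{\otimes}$ to be compatible
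with colimits of the shapes that occur in the formulas. (This weakening
is remarked on for (ii) in \cite[\S 8]{CH}, and is proved for
$\infty$-operads in \cite{BL}.) Section~\ref{sec:patterns} contains the
basic definitions and the general facts that we quote. No result about
patterns or $\infty$-operads is assumed.

\section{Cartesian Patterns and Relative Products}\label{sec:patterns}

In this section we recall the setting of \cite{CH} and restate the
definition of an algebra in terms of relative products.

\begin{notation}
  Given a functor $q \colon \cC \to \cB$ and a morphism
  $\beta \colon qx \to qy$, we write $\Map_{\beta}(x,y)$ for the fibre
  of $\Map_{\cC}(x,y) \to \Map_{\cB}(qx,qy)$ at $\beta$. We write
  $\Gamma(\cC) := \Fun_{/\cB}(\cB,\cC)$ for the $\infty$-category of
  sections. If $q$ is a cocartesian fibration, then $\beta_{!}$ denotes
  pushforward along $\beta$.
\end{notation}

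\begin{remark}
  Apart from the Yoneda lemma and the basic properties of adjunctions,
  colimits, and factorization systems, we use the following standard
  facts. The last one enters only in the proof of monadicity.
  \begin{enumerate}[(A)]
  \item \emph{Relative Kan extensions} (\cite[\S 4.3.2]{HTT},
    \cite[Tag 0308]{Kerodon}). Let $q \colon \cC \to \cB$ be a functor
    and $\cJ^{0} \subseteq \cJ$ a full subcategory. A functor
    $G \colon \cJ \to \cC$ is \emph{$q$-right Kan extended} from
    $\cJ^{0}$ if each $G(j)$ is the $q$-limit of $G$ over
    $\cJ^{0}_{j/}$. Given $\cJ \to \cB$, a lift to $\cC$ defined on
    $\cJ^{0}$ extends to such a lift $G$ whenever these $q$-limits
    exist. For such a $G$, any $F \colon \cJ \to \cC$, and any
    $a \colon qF \to qG$, restriction gives an equivalence
    \[ \Map_{a}(F,G) \simeq
      \Map_{a|\cJ^{0}}(F|_{\cJ^{0}},G|_{\cJ^{0}}). \]
  \item \emph{Cartesian fibrations} (\cite{AF},
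    \cite[Tags 025H and 024P]{Kerodon}). If $s \colon \cJ \to \cB$ is a
    cartesian fibration, then pullback along $s$, from
    $\infty$-categories over $\cB$ to $\infty$-categories over $\cJ$,
    has a right adjoint $s_{*}$. If $\cB = \Delta^{1}$, then $\cJ$ is
    the mapping cylinder
    $\cJ_{0} \amalg_{\cJ_{1} \times \{0\}} (\cJ_{1} \times \Delta^{1})$
    of the associated functor $\cJ_{1} \to \cJ_{0}$.
  \item \emph{The end formula} (\cite[Proposition 5.1]{GHN}). For
    $F,G \colon \cJ \to \cX$, the space $\Map(F,G)$ is the end of
    $\Map_{\cX}(F-,G-)$, that is, the space of natural transformations
    $\Map_{\cJ}(-,-) \to \Map_{\cX}(F-,G-)$.
  \item \emph{Colimits of sections and monadicity.} A diagram of
    sections of a cocartesian fibration has a colimit, computed
    pointwise, if its pointwise colimits exist in the fibres and are
    preserved by all pushforwards (\cite[Proposition 4.3.1.10]{HTT},
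    \cite[Lemma 3.2.2.9]{HA}). A conservative right adjoint $U$ is
    monadic if $U$-split simplicial objects have colimits and $U$
    preserves them (\cite[Theorem 4.7.3.5]{HA}).
  \end{enumerate}
\end{remark}

\begin{defn}
  An \emph{algebraic pattern} is a small $\infty$-category $\cP$ with a
  class of \emph{elementary} objects and a factorization system, whose
  left and right classes are called \emph{inert} ($\intto$) and
  \emph{active} ($\actto$). These classes define subcategories
  $\cP^{\xint}$ and $\cP^{\act}$, and the elementary objects span a
  full subcategory $\cP^{\el} \subseteq \cP^{\xint}$. Morphisms of
  patterns are the functors that preserve all three classes. The basic
  example is the category $\mathbb{F}_{*}$ of finite pointed sets, with
  its usual inert and active maps and the single elementary object
  $\langle 1 \rangle$.

  A \emph{cartesian pattern} is a pattern $\cP$ with a morphism to
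  $\mathbb{F}_{*}$ which, for each $P$ over $\langle n \rangle$,
  identifies
  $\cP^{\el}_{P/} := \cP^{\el} \times_{\cP^{\xint}} \cP^{\xint}_{P/}$
  with the set of the $n$ inert maps
  $\langle n \rangle \intto \langle 1 \rangle$. We denote its elements
  by
  \[ \rho_{i} \colon P \intto P_{i} \qquad (1 \leq i \leq n). \]
  If $P$ is elementary, then $n = 1$ and $\rho_{1} = \id_{P}$.
  Morphisms of cartesian patterns are taken over $\mathbb{F}_{*}$.
\end{defn}

From now on $\cP$ denotes a cartesian pattern.

\begin{defn}
  A \emph{$\cP$-monoidal $\infty$-category} is a cocartesian fibration
  $p \colon \cV^{\otimes} \to \cP$ for which all the functors
  \[ (\rho_{i,!})_{i} \colon \cV^{\otimes}_{P} \to
    \prod_{i} \cV_{P_{i}} \]
  are equivalences; here
  $\cV := \cV^{\otimes} \times_{\cP} \cP^{\el}$. It is \emph{compatible
  with colimits of shape $K$} if the fibres $\cV_{E}$ have such
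  colimits and, for all active $\alpha \colon P \actto E$ with $E$
  elementary, $\alpha_{!} \colon \prod_{i} \cV_{P_{i}} \to \cV_{E}$
  preserves them in each variable. It is \emph{presentably
  $\cP$-monoidal} if this holds for all small $K$ and the $\cV_{E}$ are
  presentable.

  For a morphism of cartesian patterns $\cO \to \cP$, the functors that
  send inert morphisms to cocartesian ones span the full subcategory
  $\Alg_{\cO/\cP}(\cV) \subseteq \Fun_{/\cP}(\cO,\cV^{\otimes})$ of
  \emph{$\cO$-algebras}. We abbreviate $\Alg_{\cP/\cP}$ to
  $\Alg_{\cP}$.
\end{defn}

\begin{defn}
  Let $q \colon \cC \to \cP$ be any functor. A family
  $(c \to c_{i})_{i}$ lying over $(\rho_{i} \colon P \intto P_{i})_{i}$
  is a \emph{$q$-product} if it is a $q$-limit cone, that is, if
  \[ \Map_{\beta}(x,c) \to \prod_{i} \Map_{\rho_{i}\beta}(x,c_{i}) \]
  is an equivalence for all $x \in \cC$ and $\beta \colon qx \to P$.
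  Such a family is determined up to equivalence by $P$ and the $c_{i}$.
  We say that $q$ \emph{has products} if one exists for every $P$ and
  all $c_{i} \in \cC_{P_{i}}$. A \emph{Segal section} of $q$ is a
  section that takes each family $(\rho_{i})_{i}$ to a $q$-product. We
  regard the Segal sections as a full subcategory of $\Gamma(\cC)$.
\end{defn}

\begin{lemma}\label{lem:alg}
  Let $p \colon \cV^{\otimes} \to \cP$ be $\cP$-monoidal. Then $p$ has
  products, and its Segal sections are exactly the $\cP$-algebras.
\end{lemma}
\begin{proof}
  Every tuple $(v_{i})$ is of the form $(\rho_{i,!}v)$. The cocartesian
  family $(v \to v_{i})_{i}$ is a $p$-product, since
  \[ \Map_{\beta}(x,v) \simeq \Map_{\cV^{\otimes}_{P}}(\beta_{!}x,v)
    \simeq \prod_{i} \Map_{\cV_{P_{i}}}(\rho_{i,!}\beta_{!}x,v_{i})
    \simeq \prod_{i} \Map_{\rho_{i}\beta}(x,v_{i}). \]
  By uniqueness all $p$-products are of this form, so a section $B$ is
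  Segal if and only if it takes every inert map with elementary target
  to a cocartesian map. In that case, for any inert
  $\psi \colon P \intto Q$, the map $\psi_{!}B(P) \to B(Q)$ is inverted
  by each $\rho_{i,!}$, because $B(\rho_{i})$ and $B(\rho_{i}\psi)$ are
  both cocartesian. It is therefore an equivalence.
\end{proof}

\section{Initial Segal Sections}\label{sec:initial}

In this section we solve the coherence problem. To do so we replace an
object over $P$ by a diagram indexed by all the inert maps out of $P$.
This device is due to Lurie, who uses it to define cartesian monoidal
structures and Day convolution \cite[\S\S 2.4.1, 2.2.6]{HA}; it also
appears in \cite[\S 5]{CH}. Here it serves to turn a condition on
active morphisms into a condition on all morphisms.

\begin{propn}\label{propn:initial}
  Suppose that $q \colon \cC \to \cP$ has products and that $\cC_{E}$
  has an initial object $\ell_{E}$ for each elementary $E$. Let
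  $\ell_{P} \in \cC_{P}$ be the $q$-product of the $\ell_{P_{i}}$, and
  assume that
  \begin{equation}\label{eq:hyp}
    \Map_{\alpha}(\ell_{P},c) \simeq *
  \end{equation}
  for all active $\alpha \colon P \actto E$ with $E$ elementary and all
  $c \in \cC_{E}$. Then there is an initial Segal section $L$, and
  $L(P) \simeq \ell_{P}$ for all $P$.
\end{propn}

\begin{proof}
  Let $\cI \subseteq \Fun(\Delta^{1},\cP)$ be the full subcategory of
  inert morphisms, with source and target functors
  $s,t \colon \cI \to \cP$. The fibre of $s$ at $P$ is
  $\cI_{P} = \cP^{\xint}_{P/}$. Given $\alpha \colon P \to P'$ and
  $\psi \in \cI_{P'}$, factoring $\psi\alpha$ gives a square
  \begin{equation}\label{eq:cart}
    \begin{tikzcd}
      P \arrow[r, "\alpha"] \arrow[d, tail, "\alpha^{*}\psi"'] &
      P' \arrow[d, tail, "\psi"] \\
      Q \arrow[r, "\alpha_{\psi}"] & Q'
    \end{tikzcd}
  \end{equation}
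  with $\alpha_{\psi}$ active. This is an $s$-cartesian morphism: any
  inert $\chi \colon R \intto S$ is left orthogonal to $\alpha_{\psi}$,
  so that
  \begin{align*}
    \Map(\chi,\alpha^{*}\psi)
    &\simeq \Map(R,P) \times_{\Map(R,Q')} \Map(S,Q') \\
    &\simeq \Map(R,P) \times_{\Map(R,P')} \Map(\chi,\psi).
  \end{align*}
  Thus $s$ is a cartesian fibration, and by (B) we can form
  $s_{*}t^{*}\cC \to \cP$. By adjunction, its sections are the lifts
  $\cI \to \cC$ of $t$, and its objects over $P$ are the lifts
  $F \colon \cI_{P} \to \cC$ of $t$. Likewise its morphisms over
  $\alpha$ are the lifts of $t$ on $\Delta^{1} \times_{\cP} \cI$, which
  is the mapping cylinder of $\alpha^{*} \colon \cI_{P'} \to \cI_{P}$.
  Hence $\Map_{\alpha}(F,G)$ is the space of natural transformations
  $F\alpha^{*} \to G$ that lie over $(\alpha_{\psi})_{\psi}$.

  Let $\cD \subseteq s_{*}t^{*}\cC$ be the full subcategory of those
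  $F \colon \cI_{P} \to \cC$ that are $q$-right Kan extended from the
  discrete full subcategory $\cP^{\el}_{P/}$. Explicitly, this means
  that $(F(\psi) \to F(\rho_{i}\psi))_{i}$ is a $q$-product for every
  $\psi \colon P \intto Q$. Since $q$ has products,
  $\rho_{i} \mapsto \ell_{P_{i}}$ extends to an object
  $M_{P} \in \cD_{P}$, and $M_{P}(P \intto Q) \simeq \ell_{Q}$. For
  \emph{every} $\alpha \colon P \to P'$ and $G \in \cD_{P'}$, (A) now
  gives
  \[ \Map_{\alpha}(M_{P},G) \simeq
    \prod_{\rho \in \cP^{\el}_{P'/}}
    \Map_{\alpha_{\rho}}\bigl(M_{P}(\alpha^{*}\rho),G(\rho)\bigr)
    \simeq *, \]
  where the last step is \eqref{eq:hyp}, as each $\alpha_{\rho}$ is
  active with elementary target. In other words, the projection
  $r \colon \cD \to \cP$ induces equivalences
  $\Map(M_{P},G) \simeq \Map(P,rG)$. So $r$ has a left adjoint
  $M \colon P \mapsto M_{P}$ with invertible unit. This is an initial
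  object of $\Gamma(\cD)$, because $r$ induces an equivalence
  $\Map(M,N) \simeq \Map(\id_{\cP},rN)$ for every functor
  $N \colon \cP \to \cD$.

  It remains to return to $\cC$. The functor $t$ has the fully faithful
  right adjoint $e \colon Q \mapsto \id_{Q}$, so it is a localization.
  Therefore $B \mapsto Bt$ embeds $\Gamma(\cC)$ fully faithfully in the
  $\infty$-category of lifts of $t$. Moreover, $Bt$ lies in
  $\Gamma(\cD)$ precisely when $B$ is Segal. Viewing $M$ as a lift
  $\cI \to \cC$ of $t$ and setting $L := Me$, it thus suffices to show
  that the map $M \to Lt$ induced by the unit
  $\eta \colon \id \to et$ is an equivalence.

  For $\psi \colon P \intto Q$ and $\rho_{i} \colon Q \intto Q_{i}$ we
  have commutative squares
  \[
    \begin{tikzcd}
      \psi \arrow[r, "\eta_{\psi}"] \arrow[d] & \id_{Q} \arrow[d] \\
      \rho_{i}\psi \arrow[r] & \rho_{i}
    \end{tikzcd}
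  \]
  in $\cI$, whose columns lie in $\cI_{P}$ and $\cI_{Q}$ and whose rows
  are sent to identities by $t$. As $i$ varies, $M$ takes the left
  columns to a $q$-product, and similarly the right columns. It takes
  each bottom row to a map between initial objects of $\cC_{Q_{i}}$,
  which is an equivalence. Hence $M(\eta_{\psi})$ is an equivalence
  too.
\end{proof}

\section{The \texorpdfstring{$\infty$}{Infinity}-Category of
  Cocones}\label{sec:cocones}

In this section we construct the functor $q$ to which
Proposition~\ref{propn:initial} will be applied. We fix a
$\cP$-monoidal $\infty$-category $p \colon \cV^{\otimes} \to \cP$ and a
functor $A \colon \cO \to \cV^{\otimes}$ from any small
$\infty$-category, and we put $f := pA$. For a fixed algebra $B$, maps
$A \to Bf$ are described in \cite{ACB,BL} by means of the slice over
$B$. We instead fix $A$ and let the vertex of the cocone vary.

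\begin{notation}
  For $P \in \cP$ and $v \in \cV^{\otimes}$, consider the presheaves
  \[ h_{P} := \Map_{\cP}(f-,P), \qquad
    H_{v} := \Map_{\cV^{\otimes}}(A-,v) \]
  in $\PSh(\cO)$ (with values in large spaces, if necessary). The
  functor $p$ gives a map $H_{v} \to h_{pv}$, natural in $v$. For
  $\beta \colon P \to pv$, we denote the space of lifts of $h_{\beta}$
  along this map by
  \[ \Coc_{\beta}(v) := \Map_{/h_{pv}}(h_{P},H_{v}). \]
  To explain the name, let $\cO_{/P} := \cO \times_{\cP} \cP_{/P}$ and
  let $A_{P} \colon \cO_{/P} \to \cV^{\otimes}_{P}$ be the diagram
  $(O,\phi) \mapsto \phi_{!}A(O)$ given by cocartesian pushforward.
  Since $h_{P}$ is the colimit of the representable presheaves indexed
  by $\cO_{/P}$, we have
  \begin{equation}\label{eq:cocone}
    \Coc_{\beta}(v) \simeq
    \lim_{(O,\phi) \in (\cO_{/P})^{\op}} \Map_{\beta\phi}(A(O),v).
  \end{equation}
  This is the space of cocones on $\beta_{!}A_{P}$ with vertex $v$.
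\end{notation}

\begin{defn}
  Let $\cC$ be the pullback
  \[
    \begin{tikzcd}
      \cC \arrow[r] \arrow[d] & \Fun(\Delta^{2},\PSh(\cO)) \arrow[d] \\
      \cV^{\otimes} \arrow[r] & \Fun(\Lambda^{2}_{2},\PSh(\cO)),
    \end{tikzcd}
  \]
  where the bottom functor takes $v$ to the horn with edges
  $\id \colon h_{pv} \to h_{pv}$ from $0$ to $2$ and
  $H_{v} \to h_{pv}$ from $1$ to $2$. Let $q \colon \cC \to \cP$ be the
  projection. An object of $\cC$ is thus a pair $(v,\sigma)$ where
  $\sigma \in \Coc_{\id}(v)$ is a section of $H_{v} \to h_{pv}$.
\end{defn}

\begin{remark}\label{rmk:maps}
  For triangles $X,Y \colon \Delta^{2} \to \cX$ in any
  $\infty$-category we have
  \[ \Map(X,Y) \simeq \Map(X_{0},Y_{0}) \times_{\Map(X_{0},Y_{1})}
    \Map(X|_{\{1,2\}},Y|_{\{1,2\}}), \]
  while maps of the underlying horns are given by the corresponding
  fibre product over $\Map(X_{0},Y_{2})$. So to extend a map of horns
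  to a map of triangles is to give a path between the two resulting
  points of $\Map_{/Y_{2}}(X_{0},Y_{1})$. For $\cC$ this says that
  \begin{equation}\label{eq:maps}
    \Map_{\beta}\bigl((v,\sigma),(w,\tau)\bigr) \simeq
    \fib_{\tau h_{\beta}}\Bigl(\Map_{\beta}(v,w)
    \xrightarrow{\,u \mapsto H_{u}\sigma\,} \Coc_{\beta}(w)\Bigr),
  \end{equation}
  compatibly with composition in $(w,\tau)$. In terms of
  \eqref{eq:cocone}, $H_{u}\sigma$ is the cocone $\beta_{!}\sigma$
  followed by the map $\beta_{!}v \to w$, and $\tau h_{\beta}$ is the
  restriction of $\tau$ along $(O,\phi) \mapsto (O,\beta\phi)$.
\end{remark}

\begin{lemma}\label{lem:products}
  The functor $q$ has products, and a family in $\cC$ is a $q$-product
  if and only if its image in $\cV^{\otimes}$ is a $p$-product.
\end{lemma}
\begin{proof}
  Let $(u_{i} \colon v \to v_{i})_{i}$ be a $p$-product over $P$. By
  \eqref{eq:cocone} it induces an equivalence
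  \[ \Coc_{\beta}(v) \simeq \prod_{i} \Coc_{\rho_{i}\beta}(v_{i}) \]
  for every $\beta$ with target $P$. Passing to the fibres in
  \eqref{eq:maps}, we see that every lift of the family $(u_{i})$ to
  $\cC$ is a $q$-product. Given $\sigma_{i} \in \Coc_{\id}(v_{i})$, the
  case $\beta = \id$ provides $\sigma \in \Coc_{\id}(v)$ with
  \begin{equation}\label{eq:product}
    H_{u_{i}}\sigma \simeq \sigma_{i}h_{\rho_{i}}
    \quad\text{for all $i$},
  \end{equation}
  and so a lift with targets $(v_{i},\sigma_{i})$. Thus all
  $q$-products exist, and by uniqueness they all lie over $p$-products.
\end{proof}

\begin{lemma}\label{lem:sections}
  The $\infty$-category of Segal sections of $q$ is equivalent, over
  $\Alg_{\cP}(\cV)$, to that of $\cP$-algebras $B$ equipped with a map
  $A \to Bf$ in $\Fun_{/\cP}(\cO,\cV^{\otimes})$.
\end{lemma}
\begin{proof}
  A lift of $B \in \Gamma(\cV^{\otimes})$ to $\cC$ is a section of the
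  map $H_{B} \to h$ in $\Fun(\cP,\PSh(\cO))$. Applying
  Remark~\ref{rmk:maps} to triangles in this $\infty$-category, we see
  that $\Gamma(\cC) \to \Gamma(\cV^{\otimes})$ is the left fibration
  for $B \mapsto \Map_{/h}(h,H_{B})$.

  Now $h = \Map_{\cP}(f-,-)$ is the left Kan extension of
  $\Map_{\cO}(-,-)$ along $f$ in the second variable. Together with (C)
  this gives
  \[ \Map(h,H_{B}) \simeq
    \Map\bigl(\Map_{\cO}(-,-),\Map_{\cV^{\otimes}}(A-,Bf-)\bigr)
    \simeq \Map(A,Bf), \]
  and in the same way $\Map(h,h) \simeq \Map(f,f)$. These equivalences
  are natural in $B$ and compatible with applying $p$. Taking fibres at
  the identity, we get $\Map_{/h}(h,H_{B}) \simeq \Map_{/\cP}(A,Bf)$.
  Finally, Lemmas~\ref{lem:products} and \ref{lem:alg} show that a lift
  of $B$ is Segal if and only if $B$ is an algebra.
\end{proof}

We can now say when $A$ generates a free $\cP$-algebra. The hypothesis
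is a variant of Lurie's notion of an operadic colimit
\cite[\S 3.1.1]{HA}.

\begin{propn}\label{propn:criterion}
  Suppose that for each elementary $E$ the diagram $A_{E}$ has a
  colimit cocone $\lambda_{E}$, with vertex $v_{E}$. Let
  $(v_{P},\lambda_{P})$ be the $q$-product of the objects
  $(v_{P_{i}},\lambda_{P_{i}})$, and assume that
  $\alpha_{!}\lambda_{P}$ is a colimit cocone for all active
  $\alpha \colon P \actto E$ with $E$ elementary. Then the functor
  $B \mapsto \Map_{/\cP}(A,Bf)$ on $\Alg_{\cP}(\cV)$ is corepresented
  by an algebra whose value at each elementary $E$ is $v_{E}$.
\end{propn}
\begin{proof}
  The assumption says that the map
  $\Map_{\alpha}(v_{P},w) \to \Coc_{\alpha}(w)$ in \eqref{eq:maps} is
  an equivalence for all $w \in \cV_{E}$. Its fibres are therefore
  contractible, so the objects $\ell_{P} := (v_{P},\lambda_{P})$
  satisfy \eqref{eq:hyp}. In particular, taking $\alpha = \id_{E}$, the
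  object $\ell_{E}$ is initial in $\cC_{E}$.
  Proposition~\ref{propn:initial} now gives an initial Segal section of
  $q$, and by Lemma~\ref{lem:sections} this is the required
  corepresenting object.
\end{proof}

\section{Extendable Morphisms and Left Adjoints}\label{sec:ext}

In this section we check the hypothesis of
Proposition~\ref{propn:criterion} for extendable morphisms and deduce
Theorem~\ref{thm:main}.

\begin{defn}
  A morphism of cartesian patterns $f \colon \cO \to \cP$ has
  \emph{unique lifting of inert morphisms} if
  $(\cO^{\xint}_{O/})^{\simeq} \to (\cP^{\xint}_{f(O)/})^{\simeq}$ is
  an equivalence for all $O \in \cO$. We write
  $\cO^{\act}_{/P} := \cO^{\act} \times_{\cP^{\act}} \cP^{\act}_{/P}$.
\end{defn}

The next observation comes from \cite[\S 7]{patterns}; we include a
proof.

\begin{lemma}\label{lem:reflect}
  If $f$ has unique lifting of inert morphisms, then the inclusion
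  $\cO^{\act}_{/P} \to \cO_{/P}$ has a left adjoint $R_{P}$ whose unit
  maps are inert in $\cO$. In particular, the inclusion is cofinal.
\end{lemma}
\begin{proof}
  Given $(O,\phi) \in \cO_{/P}$, we can write
  $\phi \simeq \phi' \circ f(j)$ with $j \colon O \intto O'$ inert and
  $\phi'$ active. For $(X,\chi) \in \cO^{\act}_{/P}$, consider the
  square
  \[
    \begin{tikzcd}[column sep=large]
      \Map_{\cO}(O,X) \arrow[r, "\chi \circ f(-)"] \arrow[d] &
      \Map_{\cP}(f(O),P) \arrow[d] \\
      (\cO^{\xint}_{O/})^{\simeq} \arrow[r, "\sim"] &
      (\cP^{\xint}_{f(O)/})^{\simeq}
    \end{tikzcd}
  \]
  whose vertical maps take a morphism to its inert part. It commutes
  because $f$ preserves factorizations and $\chi$ is active. On the
  fibres over $j$ and $f(j)$ it induces
  $\Map_{\cO^{\act}}(O',X) \to \Map_{\cP^{\act}}(f(O'),P)$. Composition
  with $j$ therefore identifies the fibre of this map at $\phi'$ with
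  the fibre of the top map at $\phi$. That is,
  \[ \Map_{\cO^{\act}_{/P}}\bigl((O',\phi'),(X,\chi)\bigr) \simeq
    \Map_{\cO_{/P}}\bigl((O,\phi),(X,\chi)\bigr), \]
  so we can take $R_{P}(O,\phi) := (O',\phi')$, with unit $j$. Right
  adjoints are always cofinal.
\end{proof}

\begin{defn}
  A morphism of cartesian patterns $f \colon \cO \to \cP$ is
  \emph{extendable} if it has unique lifting of inert morphisms and for
  every $P \in \cP$ the functor
  \[ \kappa_{P} \colon \cO^{\act}_{/P} \to
    \prod_{i} \cO^{\act}_{/P_{i}}, \qquad
    (O,\phi) \mapsto \bigl(R_{P_{i}}(O,\rho_{i}\phi)\bigr)_{i}, \]
  is cofinal.
\end{defn}

The cofinality calculation in the next proof is the one made for
monoids in spaces in \cite[\S 8]{CH}.
Proposition~\ref{propn:criterion} lets us carry it out directly in
$\cV^{\otimes}$.

\begin{cor}\label{cor:lan}
  Let $f \colon \cO \to \cP$ be extendable, and let $\cV^{\otimes}$ be
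  a $\cP$-monoidal $\infty$-category that is compatible with colimits
  of shape $\cO^{\act}_{/E}$ for all $E \in \cP^{\el}$. Then
  $f^{*} \colon \Alg_{\cP}(\cV) \to \Alg_{\cO/\cP}(\cV)$ has a left
  adjoint $f_{!}$, and for $E \in \cP^{\el}$ we have
  \[ (f_{!}A)(E) \simeq
    \colim_{(O,\phi) \in \cO^{\act}_{/E}} \phi_{!}A(O). \]
\end{cor}
\begin{proof}
  It suffices to show that Proposition~\ref{propn:criterion} applies to
  every $\cO$-algebra $A$. By Lemma~\ref{lem:reflect} the diagram
  $A_{E}$ has a colimit cocone $\lambda_{E}$, whose vertex is the
  colimit in the statement. For the same reason, given
  $\alpha \colon P \actto E$, we may restrict to $\cO^{\act}_{/P}$ when
  checking that $\alpha_{!}\lambda_{P}$ is a colimit cocone.

  Identify $\cV^{\otimes}_{P}$ with $\prod_{i} \cV_{P_{i}}$. By
  \eqref{eq:product}, the $i$th component of $\lambda_{P}$ is the
  restriction of $\lambda_{P_{i}}$ along
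  $(O,\phi) \mapsto (O,\rho_{i}\phi)$. Since $A$ takes inert maps to
  cocartesian ones, $A_{P_{i}}$ inverts the unit
  $(O,\rho_{i}\phi) \to R_{P_{i}}(O,\rho_{i}\phi)$. So on
  $\cO^{\act}_{/P}$ the cocone $\alpha_{!}\lambda_{P}$ is equivalent to
  the restriction along $\kappa_{P}$ of
  \[ \Bigl(\prod_{i} \cO^{\act}_{/P_{i}}\Bigr)^{\triangleright} \to
    \prod_{i} \bigl(\cO^{\act}_{/P_{i}}\bigr)^{\triangleright}
    \xrightarrow{\prod_{i} \lambda_{P_{i}}} \prod_{i} \cV_{P_{i}}
    \xrightarrow{\alpha_{!}} \cV_{E}. \]
  This composite is a colimit cocone, because $\alpha_{!}$ preserves
  the colimits $\lambda_{P_{i}}$ one variable at a time. (For an empty
  product it is the identity cocone on a single object.) As
  $\kappa_{P}$ is cofinal, the restriction is a colimit cocone as well.
\end{proof}

\begin{defn}
  For a cartesian pattern $\cO$, let
  $\Act_{\cO}(O)$ be the $\infty$-groupoid of active morphisms with
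  target $O$. We call $\cO$ \emph{extendable} if for every $O$ the map
  $\Act_{\cO}(O) \to \prod_{i} \Act_{\cO}(O_{i})$, which sends $\phi$
  to the active parts of the maps $\rho_{i}\phi$, is an equivalence.
\end{defn}

\begin{cor}\label{cor:free}
  Let $\cO$ be an extendable cartesian pattern, and let $\cV^{\otimes}$
  be an $\cO$-monoidal $\infty$-category that is compatible with
  colimits of shape $\Act_{\cO}(E)$ for all $E \in \cO^{\el}$. Then
  $U_{\cO} \colon \Alg_{\cO}(\cV) \to \Fun_{/\cO^{\el}}(\cO^{\el},\cV)$
  is a monadic right adjoint, and for $E \in \cO^{\el}$ its left
  adjoint satisfies
  \[ (F_{\cO}\Phi)(E) \simeq
    \colim_{(\phi \colon O \actto E) \in \Act_{\cO}(E)}
    \phi_{!}(\Phi(O_{1}),\dots,\Phi(O_{n})). \]
\end{cor}
\begin{proof}
  Regard $\cO^{\xint}$ as a cartesian pattern whose active morphisms
  are the equivalences. By Lemma~\ref{lem:alg}, the
  $\cO^{\xint}$-algebras are those sections over $\cO^{\xint}$ that are
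  relatively right Kan extended from $\cO^{\el}$, and all such
  extensions exist. So by (A), restriction is an equivalence
  \[ \Alg_{\cO^{\xint}/\cO}(\cV) \simeq
    \Fun_{/\cO^{\el}}(\cO^{\el},\cV), \]
  whose inverse sends $\Phi$ to
  $O \mapsto (\Phi(O_{1}),\dots,\Phi(O_{n}))$. The inclusion
  $\cO^{\xint} \to \cO$ clearly has unique lifting of inert morphisms,
  and $(\cO^{\xint})^{\act}_{/O} \simeq \Act_{\cO}(O)$. It is therefore
  extendable, and Corollary~\ref{cor:lan} gives the left adjoint and
  its formula.

  For monadicity we apply (D). Every algebra $A$ satisfies
  $A(O) \simeq (A(O_{i}))_{i}$, naturally in $A$. Hence $U_{\cO}$ is
  conservative, and for a $U_{\cO}$-split simplicial algebra
  $A_{\bullet}$ each $A_{\bullet}(O)$ is split in $\cV^{\otimes}_{O}$.
  Split simplicial objects have colimits, and all functors preserve
  them. Thus $A_{\bullet}$ has a pointwise colimit $A$ in
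  $\Gamma(\cV^{\otimes})$, whose restriction to $\cO^{\el}$ is the
  colimit of $U_{\cO}A_{\bullet}$. For inert $\psi \colon O \intto O'$,
  the map $\psi_{!}A(O) \to A(O')$ is the colimit of the equivalences
  $\psi_{!}A_{k}(O) \to A_{k}(O')$. So $A$ is an algebra, and it is a
  colimit of $A_{\bullet}$ in $\Alg_{\cO}(\cV)$ that $U_{\cO}$
  preserves.
\end{proof}

A presentably monoidal $\infty$-category is compatible with all small
colimits, so this completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
  The algebra $f_{!}A$ is in general not the $p$-left Kan extension of
  $A$ along $f$. Indeed, in the situation of
  Theorem~\ref{thm:main}(i), the calculation in
  Corollary~\ref{cor:lan} shows that the $i$th component of
  $\colim A_{P}$ is $v_{P_{i}}$ tensored with the product of the
  classifying spaces of the $\cO^{\act}_{/P_{j}}$ for $j \neq i$. The
  cocone $\lambda_{P}$ therefore need not be a colimit cocone, although
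  its pushforwards along active maps to elementary objects are. This is
  why it matters that only such maps occur in
  Proposition~\ref{propn:initial}.
\end{remark}

\end{document}
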